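\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\it Proof:\/}}{\hfill$\Box$\vskip 0.08in}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\W{{\overline{W}}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the classification of incompressible surfaces in punctured-torus bundles over $S^1$\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
ABSTRACT. We give a short, self-contained proof of Przytycki's classification of incompressible surfaces, orientable or not, in punctured-torus bundles over $S^1$ with hyperbolic monodromy. We cut the bundle along a fiber which meets the surface in as few curves as possible, and recover the surface from its intersection with vertical rectangles and annuli.
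\end{quotation}

\section{Introduction}

The subject of this paper is a theorem of J.~H.~Przytycki \cite[Theorem 2.13]{P} which lists the incompressible surfaces in a punctured-torus bundle with hyperbolic monodromy. The orientable ones were found by W.~Floyd and A.~Hatcher \cite{F-H} and by M.~Culler, W.~Jaco and J.~H.~Rubinstein \cite{CJR}. The proof in \cite{P} puts the surface in Morse position, sorts its saddles, and removes peripheral level circles by an induction in which saddles are commuted. It refers to \cite{F-H} for several cases, and it uses the classification of incompressible surfaces in $T^2\times I$.

We prove the whole theorem without Morse position and without either of these classifications. Our main tool is one outermost arc argument (Proposition \ref{push}), started at a fiber which meets the surface minimally. It creates no maxima, minima or trivial circles, so there is nothing to cancel. Peripheral circles are treated as if they were boundary curves, so that closed surfaces and surfaces with horizontal boundary are covered by a single argument. The converse statement \cite[Proposition 2.16]{P}, that the listed surfaces are incompressible, is a separate result which we neither use nor reprove.

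Several ideas are borrowed. Cutting along a fiber is the approach of \cite{CJR}; it is applied to one-sided surfaces in closed torus bundles in \cite{D-W}. Reading a surface as an edge-path, and compressing it when the path is not minimal, comes from \cite{H-T,F-H}. One-sided saddles go back to \cite{B-W,Ru}. From \cite{P} we take the idea of following the middle arc of an odd family, the $\partial$-compression of two unlike one-sided saddles, and the statement of Observation \ref{slide}, which we prove differently.

Everything is smooth, with corners rounded where necessary.

\begin{definition}\label{inc}\rm
Let $S$ be a properly embedded surface in an irreducible 3-manifold $M$.
\begin{enumerate}
\item[(a)] $S$ is {\it incompressible} if no component is a sphere and, for every disc $D$ with $D\cap S=\partial D$, the circle $\partial D$ bounds a disc in $S$.
\item[(b)] $S$ is {\it $\partial$-incompressible} if, for every disc $D$ whose boundary is the union of an arc $D\cap S$ and an arc $D\cap\partial M$, the first arc is parallel in $S$ to an arc of $\partial S$.
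\end{enumerate}
\end{definition}

We use four elementary facts about an incompressible surface $S$.
\begin{enumerate}
\item[(A)] If $S$ is transverse to a surface $Y$, the circles of $S\cap Y$ which bound discs in $Y$ can be removed by an isotopy of $S$ that adds no intersections.
\item[(B)] Any union of components of $S$ is incompressible. So is the result of cutting $S$ along $Y$, if no circle of $S\cap Y$ is null-homotopic.
\item[(C)] If $M$ is a ball, then $S$ consists of discs and is determined up to isotopy by $\partial S$.
\item[(D)] Let two neighboring circles of $\partial S$ cobound an annulus $E\subset\partial M$. If a disc as in Definition \ref{inc}(b) meets $\partial M$ in a spanning arc of $E$, then the two circles bound a component of $S$ which is an annulus parallel to $E$. (Apply incompressibility to the disc made of two copies of the given one and the rest of $E$.)
\end{enumerate}

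\section{Classification theorem}

We begin with the graphs and surfaces which occur in the theorem, keeping the notation of \cite{P}. A {\it slope} is a primitive vector of $\Z^2$ up to sign, and $\Delta(u,v)=|\det(u,v)|$. Throughout, $\phi\in SL(2,\Z)$ is hyperbolic, that is $|{\rm tr}\,\phi|>2$. Thus no positive power of $\phi$ fixes a slope, and
\begin{equation}\label{trace}
\Delta(u,\phi^2u)=|{\rm tr}\,\phi|\cdot\Delta(u,\phi u)\geq 3 .
\end{equation}

\begin{definition}\rm
\begin{enumerate}
\item[(a)] The {\it Farey diagram} and the graph $\W$ have the slopes as vertices. Two slopes are joined when $\Delta=1$ in the first graph, and when $\Delta=2$ in the second. An edge-path $(u_i)_{i\in\Z}$ is {\it $\phi$-invariant}, with period $k\geq1$, if $\phi u_i=u_{i+k}$ for all $i$. It is {\it minimal} if $u_{i-1}\neq u_{i+1}$ for all $i$; in the Farey diagram we also require $\Delta(u_{i-1},u_{i+1})\neq1$.
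\item[(b)] The vertices of the {\it special graph} are the ordered pairs $(u,v)$ with $\Delta(u,v)=1$. An edge keeps one entry and moves the other along an edge of $\W$. An edge-path $\gamma=(u_i,v_i)_{i\in\Z}$ is {\it minimal} if both $(u_i)$ and $(v_i)$, with consecutive repetitions deleted, are minimal in $\W$. We write $\phi(\gamma)=-\gamma$ if $(\phi u_i,\phi v_i)=(v_{i+k},u_{i+k})$ for some $k\geq1$ and all $i$.
\end{enumerate}
\end{definition}

Our model of the punctured torus $F$ is $T=\R^2/\Z^2$ with the origin replaced by its circle of directions, the {\it hole}. Put
$$M_\phi=F\times\R\,/\,(z,t)\sim(\phi z,t+1),\qquad F_t=F\times\{t\}.$$
This manifold is irreducible and its fibers are $\pi_1$-injective. A product $F\times[t,t']$ is a {\it block}; it has a bottom, a top and a side. A {\it level} of a surface is its transverse intersection with a fiber.

A circle in $F$ is trivial, peripheral or essential, and an arc is trivial or essential. Essential curves have slopes. In a system of disjoint essential arcs, those of one slope form a parallel {\it family}, whose size is its {\it weight}.

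\begin{construction}\rm
\begin{enumerate}
\item[(a)] A {\it band} on a 1-manifold $X\subset F$ is an arc $\beta\subset{\rm int}\,F$ which meets $X$ exactly in its two ends, the {\it feet}. Thicken $\beta$ to a rectangle $B$ with short sides on $X$. Replacing the short sides by the long ones turns $X$ into a 1-manifold $X^\beta$. The {\it saddle} of $\beta$ is
$$X\times[0,\tfrac12]\ \cup\ B\times\{\tfrac12\}\ \cup\ X^\beta\times[\tfrac12,1].$$
Read downwards, it is the saddle of a band on $X^\beta$. We regard two bands on $X$ as the same if one slides to the other through bands on $X$.
\item[(b)] Move an essential circle by an isotopy of $T$ which takes it once, transversally, across the origin. Its trace in $F\times[0,1]$ is a pair of pants whose third boundary circle is the boundary of a fiber. We call it a {\it shift}. For each slope there are two shifts, one for each direction of crossing.
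\end{enumerate}
\end{construction}

\begin{proposition}\label{bands}
\begin{enumerate}
\item[(a)] Let $X$ be a system of essential arcs, and suppose that $X^\beta$ contains no trivial arc or trivial circle. Then $X$ has at most two slopes. The band leaves a family of slope $u$ on one side and returns to it on the other, in a direction $v$ with $\Delta(u,v)=1$; if $X$ has a second slope, it is $v$. There are two cases.

{\rm Exchange:} $u$ has weight at least two. Its two outermost arcs are replaced by two arcs of slope $v$, outermost in their family.

{\rm Twist:} $u$ has weight one. Its arc is replaced by an arc of slope $u\pm2v$.
\item[(b)] A band which joins the two sides of a single essential circle of slope $u$ gives a single circle of a slope $u'$ with $\Delta(u,u')=2$. We call this a twist as well.
\item[(c)] In (a) and (b) the band is determined by $X$ and the isotopy class of $X^\beta$, except when $X$ is a single arc. Then each $u'$ with $\Delta(u,u')=2$ is produced by exactly two bands.
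\end{enumerate}
\end{proposition}

\begin{proof}
A system of arcs cuts $F$ into rectangles between parallel arcs, together with two hexagons, one octagon or one annulus, according as it has three, two or one slopes. Call the sides of these regions that lie in $\partial F$ {\it gaps}. If $\beta$ cuts from its region a disc with no gap, then $X^\beta$ contains a trivial circle. If it cuts off a disc with one gap, then $X^\beta$ contains a trivial arc. So $\beta$ joins opposite sides of the octagon, or spans the annulus.

Take linear coordinates $(x,y)$ in which $u=(0,1)$ and the second slope, if any, is $(1,0)$. Draw the arcs of slope $u$ close to the line $x=0$. Then $\beta$ slides to a segment
$$\beta(j,p,q)\ \mbox{ from }(0,p)\mbox{ to }(1,j+q),\qquad 0<p,q<1,\quad j\in\Z,$$
with $j=0$ if there is a second slope. Put $v=(1,j)$.

If the feet lie on different arcs, only $j$ matters, and the surgery is the exchange described. If they lie on one arc, only $j$ and the sign $\sigma$ of $q-p$ matter. The new arc then runs twice along the band in the same direction, and has slope $2v+\sigma u=(2,2j+\sigma)$. The pairs $(j,+)$ and $(j+1,-)$ give the same slope, and there are no other coincidences.

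The same computation applies to a circle, drawn as the line $x=0$. The hole may be ignored, because moving $\beta$ across it has the same effect as sliding both feet once around the circle. Now only the integer part $l$ of $j+q-p$ matters, and the new slope is $(2,2l+1)$.
\end{proof}

A {\it stack}, in a block or in $M_\phi$, is a surface made of exchanges, twists and shifts placed one above another and joined by traces of isotopies of $F$. The choice of these isotopies is immaterial. Indeed, the identity component of ${\rm Diff}(F)$ is contractible \cite{E-S}. The stabilizer in it of an essential circle, or of a system of essential arcs, is connected by the usual Alexander method. So an isotopy between two positions of a level is unique up to deformation, and {\it a stack is determined up to isotopy by its sequence of pieces.}

\begin{construction}\rm
The surfaces of \cite[Constructions 2.9, 2.10, 2.12]{P} and \cite{F-H} are the following stacks in $M_\phi$. Each has its successive levels indexed by the vertices of a $\phi$-invariant edge-path $\gamma$ of period $k$.
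\begin{enumerate}
\item[(a)] For $\gamma$ in $\W$, the surface $S^c_\gamma$ has single circles as levels, joined by twists. Inserting one shift gives $S^\partial_\gamma$. By Observation \ref{slide} below, the place and direction of the shift do not matter.
\item[(b)] For $\gamma$ in $\W$, the surface $S_\gamma(\varepsilon_1,\dots,\varepsilon_k)$ has single arcs as levels, joined by twists. Here $\varepsilon_i\in\Z_2$ records which of the two twists is used on the $i$-th edge.
\item[(c)] For $\gamma$ in the Farey diagram, the surface $S_\gamma$ has pairs of parallel arcs as levels, joined by exchanges. For odd $k$, the frontier of its regular neighborhood is $\bar S_\gamma$.
\item[(d)] For $\gamma=(u_i,v_i)$ in the special graph with $\phi(\gamma)=-\gamma$, the levels of $S^{sp}_\gamma$ consist of one arc of slope $u_i$ and one of slope $v_i$. They are joined by twists.
\end{enumerate}
\end{construction}

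\begin{theorem}[Przytycki]\label{main}
Let $\phi$ be hyperbolic and let $S$ be a connected incompressible surface in $M_\phi$. In each case below, $\gamma$ is a minimal $\phi$-invariant edge-path.
\begin{enumerate}
\item[(a)] If $S$ is closed, then it is a boundary-parallel torus, or is isotopic to a nonorientable surface $S^c_\gamma$ with $\gamma$ in $\W$.
\item[(b)] If $\partial S\neq\emptyset$ is parallel to the boundary of a fiber, then $S$ is a boundary-parallel annulus, or is isotopic to a fiber (which is $\partial$-incompressible), or is isotopic to a nonorientable surface $S^\partial_\gamma$ with $\gamma$ in $\W$.
\item[(c)] If $S$ is $\partial$-incompressible and $\partial S\neq\emptyset$ is transverse to the fibers, then $S$ is isotopic to one of:
\begin{enumerate}
\item[(i)] $S_\gamma$, or $\bar S_\gamma$ if the period is odd, with $\gamma$ in the Farey diagram;
\item[(ii)] $S_\gamma(\varepsilon_1,\dots,\varepsilon_k)$ with $\gamma$ in $\W$;
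\item[(iii)] $S^{sp}_\gamma$ with $\gamma$ in the special graph and $\phi(\gamma)=-\gamma$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The next proposition will turn $S$ into a stack, and the one after it will make $\gamma$ minimal.

\begin{proposition}\label{push}
Let $P$ be an incompressible surface in a block $F\times[t,1]$, with bottom level $X$. Let $a\subset F$ be a properly embedded 1-manifold such that $A=a\times[t,1]$ meets $\partial P$ only on the bottom, transversally and at least once. Then $P$ is isotopic, rel boundary, to a surface which begins with the saddle of a band $\beta\subset a$. The new level $X^\beta$ meets $a$ in two points fewer than $X$ does.
\end{proposition}

\begin{proof}
By (A), remove the circles of $P\cap A$ which bound discs in $A$. Every arc of $P\cap A$ has both ends on the bottom, so it cuts a disc from $A$. An outermost such disc $D$ has interior disjoint from $P$, and its base is a band $\beta\subset a$. A regular neighborhood of the union of $D$ and the bottom is a collar of the bottom, in which $P$ is the saddle of $\beta$.
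\end{proof}

Before each use of Proposition \ref{push} we change the coordinates of the block, level by level and fixing the top and the side, so that $X$ meets $a$ minimally. Then $\beta$ forms no bigon with $X$. Also, the minimal intersection number drops at each step, so repeated use ends with a level disjoint from $a$.

\begin{proposition}\label{back}
Let $X$ be a level of an incompressible stack $S\subset M_\phi$, with a saddle directly below it and a saddle directly above it. Then the two bands which these saddles define on $X$ are different.
\end{proposition}

\begin{proof}
Suppose that both are $\beta$. If the two saddles were one and the same saddle of $S$, then $\phi^2$ would preserve the slopes of $X^\beta$, which is impossible. So the vertical rectangle over $\beta$ between the saddles is an embedded disc $D$ with $D\cap S=\partial D$. Hence $\partial D$ bounds a disc $D'\subset S$.

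The level $X$ crosses $\partial D$ only at the two feet of $\beta$, so a subarc of $X$ joins the feet inside $D'$. Together with $\beta$ it forms a loop on the sphere $D\cup D'$, and this loop is therefore null-homotopic in $F$. But for an exchange the feet lie on different arcs, and for a twist every such loop is nonzero in $H_1(F)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
In case (b) we make each circle of $\partial S$ the boundary of a fiber. In case (c) we keep $\partial S$ transverse to the fibers. Subject to this, choose a position of $S$ and a level with the least possible number of components. We may take this level to be $X_0=S\cap F_0$. By (A) it has no trivial circles. Cutting along $F_0$ gives an incompressible surface $P\subset F\times[0,1]$ with bottom $X_0$ and top $\phi X_0$.

\begin{observation}\label{arcs}
In case (c), no level contains a trivial arc, in any position of $S$ with $\partial S$ transverse to the fibers.
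\end{observation}

\begin{proof}
Removing trivial circles does not affect the arcs. After this, an outermost trivial arc $\alpha$ cuts from the fiber a disc with interior disjoint from $S$. So $\alpha$ is parallel in $S$ to an arc $\alpha'\subset\partial S$, and the loop $\alpha\cup\alpha'$ is null-homotopic. But it has nonzero degree over $S^1$, since $\alpha$ lies in a fiber and $\alpha'$ is transverse to the fibers.
\end{proof}

\begin{observation}\label{one}
If $X_0$ contains an essential circle, it has no other essential component.
\end{observation}

\begin{proof}
Otherwise $X_0$ has at least two essential components, all of one slope $u$. Take a circle $a$ of slope $\phi u\neq u$ disjoint from the top of $P$. In minimal position, $a$ misses the peripheral circles of $X_0$ and crosses the essential components in their cyclic order. So Proposition \ref{push} gives a band joining two neighboring components. If one of them is a circle, the new level has fewer components than $X_0$. If both are arcs, the band lies in the rectangle between them and creates a trivial arc. Both are impossible.
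\end{proof}

\noindent{\bf Proof of Theorem \ref{main} (a) and (b).}
Here $X_0$ consists of peripheral circles and at most one essential circle. We need one property of shifts (compare \cite[Observation 2.18]{P}).

\begin{observation}\label{slide}
Given a twist of a circle, put a shift directly below it or directly above it, in either direction. The four resulting stacks are isotopic, with top and bottom fixed.
\end{observation}

\begin{proof}
Consider the twist $c\times[0,\frac12]\cup B\times\{\frac12\}\cup c'\times[\frac12,1]$ in the unpunctured product $T\times[0,1]$. Let the hole travel along a path $K=\{(\kappa(t),t)\}$ transverse to this surface. Translating each $T\times\{t\}$ by $-\kappa(t)$ returns the hole to the origin and yields a surface in $F\times[0,1]$. A deformation of $K$ through such paths, with fixed ends, yields an isotopy.

Start with the vertical path through the center of $B$. Slide its single point of intersection with the surface over one side of $B$ onto the adjoining vertical wall. A short side gives a shift below the twist, and a long side gives a shift above it. Since $c$ and $c'$ are both connected, $B$ abuts on each of them from its two different sides. So opposite sides of $B$ give opposite directions of crossing.
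\end{proof}

Choose a collar of $\partial F$ which contains the peripheral circles of the top and bottom of $P$, and misses the essential ones. Move the corners of the block to the inner edge of this collar. The block is still a product $F\times[0,1]$, but all peripheral circles now lie on its side, parallel to the circles of $\partial S$.

Call a component of $P$ {\it marginal} if it is an annulus parallel into this side, and let $Q$ be the union of the other components. Let $r$ be the number of circles of $\partial Q$ on the side. By (B) and (D), $Q$ has no {\it side compression}, that is, no disc as in Definition \ref{inc}(b) whose boundary runs along the side from one of these $r$ circles to the next.

\medskip
\noindent{\it Step 1. If $X_0$ has no essential circle, then $Q$ consists of $r$ horizontal copies of $F$. Otherwise $r\leq1$, and $Q$ is a stack of twists followed by $r$ shifts.}

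If there is an essential circle, apply Proposition \ref{push} repeatedly to $Q$, with $a$ parallel to its top circle. A circle in minimal position with $a$ always crosses it in the same direction, so each band is a twist. We stop when the level has the slope of the top. This takes at least one twist, since $\phi$ fixes no slope. Let $Q'$ be the part of $Q$ above the twists. Give its block coordinates $(x,y,t)$, $0\leq t\leq1$, in which the top and bottom of $Q'$ are both the circle $c=\{x=\frac12\}$. If there is no essential circle, put $Q'=Q$ and $c=\emptyset$.

The rectangles $A_1=\{x=0\}$ and $A_2=\{y=0\}$ cut this block into a ball. By (A) we may assume that $Q'$ meets them in arcs. Each vertical edge of each rectangle carries $r$ endpoints. No arc has both ends on one vertical edge, for an outermost such arc would give a side compression.

Hence $Q'\cap A_1$ consists of $r$ arcs running across $A_1$. If $c=\emptyset$, the same holds in $A_2$. If $c\neq\emptyset$, then $A_2$ has one more endpoint on its top edge and one on its bottom edge. For $r=0$ these are joined to each other. For $r>0$ they must be joined to opposite vertical edges, and the other $r-1$ arcs run across.

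These are exactly the patterns of $r$ horizontal copies of $F$ when $c=\emptyset$, and of one of the surfaces $x=\frac12\pm rt$ when $c\neq\emptyset$. The latter is a stack of $r$ shifts in the same direction. These model surfaces meet the ball in discs, so by (C) $Q'$ is isotopic to the model.

Finally, suppose that $c\neq\emptyset$ and $r\geq2$. The first shift lies directly above a twist, so we can reverse it by Observation \ref{slide}. Now $c$ crosses the hole and at once crosses back. Its trace meets $A_2$ in an arc with both ends on one vertical edge, and this arc cuts off a side compression. So $r\leq1$.

\medskip
\noindent{\it Step 2. Gluing the top to the bottom.}

In this step top and bottom refer to the original block. A marginal annulus with both ends on $\partial M_\phi$ is all of $S$, and $S$ is then a boundary-parallel annulus. Assume that there is none.

A marginal annulus which meets only one of the top and the bottom could be pushed through $F_0$, together with everything between it and the side. This would reduce the number of components of $X_0$. So every marginal annulus joins the top to the bottom. For the same reason, every horizontal copy of $F$ in $Q$ has its boundary on $\partial M_\phi$. If instead $Q$ is a stack, it has at most one side circle. That circle also lies on $\partial M_\phi$, because the top and the bottom have equally many peripheral circles.

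Thus $Q$ and the marginal annuli close up separately in $M_\phi$. Since $S$ is connected, it comes from only one of the two.

If $Q=\emptyset$, the marginal annuli are nested and the gluing preserves their order, so $S$ is a boundary-parallel torus.

Otherwise there are no peripheral circles, and the corners need not have been moved. By Step 1, $S$ is a fiber or a stack of twists with at most one shift. The slopes of such a stack form a $\phi$-invariant edge-path $\gamma$ in $\W$, so $S$ is $S^c_\gamma$ or $S^\partial_\gamma$. If $\gamma$ has period one, it is minimal by (\ref{trace}). If the period is larger, Observation \ref{slide} lets us move the shift away from any given vertex. Then Propositions \ref{bands}(c) and \ref{back} show that $\gamma$ does not turn back at that vertex.

Two small assertions remain. A twist of a circle is a connected surface with two boundary circles and Euler characteristic $-1$, so $S^c_\gamma$ and $S^\partial_\gamma$ are nonorientable. Next, let $D$ be a disc as in Definition \ref{inc}(b) for a fiber $F$. Since $\partial D$ has degree zero over $S^1$, its arc in $\partial M_\phi$ is homotopic into $\partial F$. By $\pi_1$-injectivity, its arc in $F$ is trivial. So $F$ is $\partial$-incompressible. \hfill$\Box$

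\bigskip
\noindent{\bf Proof of Theorem \ref{main} (c).}
Every level has the same number $n\geq1$ of arcs, all essential by Observation \ref{arcs}. An essential arc crosses every peripheral circle, so Observation \ref{one} shows that $X_0$ contains no circles.

\medskip
\noindent{\it Step 1. $S$ is a stack of exchanges and twists.}

Choose coordinates in which $P$ meets the side of the block in vertical segments. Let $U\subset F$ be a regular neighborhood of the top level of $P$, and let $a$ be the frontier of $U$. Apply Proposition \ref{push} repeatedly. A band creates no trivial circle, as it forms no bigon, and it creates no trivial arc by Observation \ref{arcs}. By Proposition \ref{bands} it is an exchange or a twist, and the new level is again a system of $n$ essential arcs.

We end at a height $t$ where the level misses $a$. By (A) we can then make $P$ disjoint from $a\times[t,1]$. The rest of $P$ now lies in the $n$ balls $U\times[t,1]$, and has one boundary curve in each. By (C) it is the trace of an isotopy. So $S$ is a stack, and it has at least one saddle because $\phi$ is hyperbolic.

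Lift the stack to $F\times\R$, and let $X_i$, $i\in\Z$, be the levels between its successive saddles.

\medskip
\noindent{\it Step 2. The levels $X_{i-1}$ and $X_{i+1}$ are not isotopic. If $X_i$ has one slope and $n\geq2$, the directions of its two bands do not satisfy $\Delta=1$.}

Suppose that either statement fails. By Proposition \ref{back} the two bands on $X_i$ are different. So by Proposition \ref{bands} and its proof, $X_i$ has one slope and in both cases the bands can be slid to
$$\beta(j,\tfrac25,\tfrac45)\qquad\mbox{and}\qquad\beta(j+1,\tfrac35,\tfrac15).$$
They belong to different saddles of $S$. Otherwise $X_{i-1}$ and $X_{i+1}=\phi^2X_{i-1}$ would each have one slope, and these slopes would have $\Delta\leq1$, contrary to (\ref{trace}).

The bands are disjoint, so we can slide the two saddles past each other in height. The level between them becomes $X_i$ surgered along both bands. The two bands cut from the complementary annulus of $X_i$ a disc with one gap. The three subarcs of $X_i$ on the boundary of this disc are given by $y\in[0,\frac15]$, $[\frac25,\frac35]$ and $[\frac45,1]$, and have no feet in their interiors. So the new level contains a trivial arc, contrary to Observation \ref{arcs}.

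\medskip
\noindent{\it Step 3. Identifying the stack.}

Call an arc {\it central} if it is the middle arc of a family of odd weight. By Proposition \ref{bands}, an exchange replaces two noncentral arcs by two noncentral arcs, and a twist replaces a central arc by a central arc. Neither changes the status of any other arc. So the central arcs sweep out a union of components of $S$. Since $S$ is connected, all arcs are central or none is. In the first case all weights are one, all saddles are twists, and $n\leq2$ because there are at most two slopes. This leaves three possibilities.

\begin{enumerate}
\item[(1)] {\it Each $X_i$ is one arc.} The slopes form a $\phi$-invariant edge-path $\gamma$ in $\W$, minimal by Step 2. So $S$ is some $S_\gamma(\varepsilon_1,\dots,\varepsilon_k)$.

\item[(2)] {\it Each $X_i$ is two arcs of different slopes.} Following the two arcs separately gives an edge-path $\gamma$ in the special graph. As $S$ is connected, $\phi$ interchanges them. So $\phi(\gamma)=-\gamma$ and $S$ is $S^{sp}_\gamma$.

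If $\gamma$ were not minimal then, up to the order of the entries, it would contain a segment
$$(u,v),\ (u',v),\ \dots,\ (u',v'),\ (u,v')$$
whose inner vertices all have first entry $u'$. Each of $v,v'$ has $\Delta=1$ with both $u$ and $u'$, so each is one of the slopes $\frac12(u\pm u')$. These two slopes differ modulo 2, whereas twists preserve slopes modulo 2. Hence $v=v'$. So either there is just one inner vertex, or the second entry makes a closed walk on the line $v+2\Z u'$. Either way $\gamma$ turns back at some vertex, contrary to Step 2.

\item[(3)] {\it All weights are even.} Then $n=2m$ and all saddles are exchanges. Divide each edge $uv$ of the Farey diagram into $m$ segments. Place the system with $2(m-l)$ arcs of slope $u$ and $2l$ arcs of slope $v$ at the $l$-th division point from $u$. An exchange moves along one segment. By Step 2 the sequence $X_i$ never turns back, so it runs through whole edges. It traces a $\phi$-invariant edge-path $\gamma$, of period $k$ say, and $\gamma$ is minimal by Step 2.

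At each vertex of $\gamma$, group the arcs into symmetric pairs, numbered $1,\dots,m$ from the middle outwards. Along an edge, the outermost pair is exchanged first and ends up innermost; in general, pair $l$ becomes pair $m+1-l$. So the pairs $l$ and $m+1-l$ sweep out a union of components of $S$, and each does so by itself if $k$ is even. Therefore $m=1$, or $m=2$ and $k$ is odd.

For $m=1$ the stack is $S_\gamma$. For $m=2$ it is $\bar S_\gamma$, since taking the frontier of a regular neighborhood doubles each arc and each saddle of $S_\gamma$.
\end{enumerate}
This completes the proof of Theorem \ref{main}. \hfill$\Box$

\section{Example of surfaces in $M_\phi$}

\begin{example}\rm
Write $\frac pq$ for the slope $(p,q)$. For $\phi=\left[\begin{smallmatrix}3&2\\1&1\end{smallmatrix}\right]$ all three graphs contain minimal invariant edge-paths.
\begin{enumerate}
\item[(a)] The orbit $\dots,\frac10,\frac31,\frac{11}4,\dots$ is a path of period one in the Farey diagram. It gives $S_\gamma$ and $\bar S_\gamma$.
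\item[(b)] The orbit $\dots,\frac01,\frac21,\frac83,\dots$ is a path of period one in $\W$. It gives $S^c_\gamma$, $S^\partial_\gamma$, $S_\gamma(0)$ and $S_\gamma(1)$.
\item[(c)] The path $\dots,(\frac10,\frac11),(\frac10,\frac31),(\frac52,\frac31),(\frac{11}4,\frac31),\dots$ in the special graph satisfies $\phi(\gamma)=-\gamma$, with period two. It gives $S^{sp}_\gamma$.
\end{enumerate}
In contrast, if ${\rm tr}\,\phi$ is odd, as for the figure-eight knot complement, then $\phi$ permutes the three nonzero classes of $(\Z_2)^2$ cyclically. Edges of $\W$ preserve these classes, so neither $\W$ nor the special graph has an invariant edge-path. The list in Theorem \ref{main} then reduces to boundary-parallel surfaces, the fiber, and the surfaces $S_\gamma$ and $\bar S_\gamma$.
\end{example}

\end{document}
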